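\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\title[Light tails of perpetuities and paths of least cost]{Light tails of perpetuities\\ and paths of least cost}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Perpetuity, logarithmic tail asymptotics, quasi-potential, regular variation, local dependence measure}
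\subjclass{Primary 60H25; Secondary 60F10, 60J05}

\begin{document}

\begin{abstract}
We find the logarithmic tail asymptotics of the solution to $X\stackrel{d}{=}AX+B$ for $0\le A<1$ and $B\ge0$, with no assumption on the dependence between $A$ and $B$ or on the regularity of their laws. If $X$ is unbounded and all logarithmic moments of $B$ are finite, then $-\log\P(X>t)$ is asymptotically equivalent to the least cost of a deterministic path from $0$ to $t$. The moment condition is necessary when $\E[\log A]>-\infty$.

We deduce an explicit necessary and sufficient condition for $-\log\P(X>t)$ to be equivalent to a given regularly varying function of positive index. This extends a theorem of Le Bihan and Ko\l{}odziejek, which requires an admissible local dependence measure. We also obtain universal two-sided bounds, the almost sure growth of the associated Markov chain, and a version for signed coefficients.
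\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a perpetuity, that is, a solution to
\begin{align}\label{eq:affine}
X\stackrel{d}{=}AX+B,\qquad X\mbox{ independent of }(A,B).
\end{align}
We ask how fast $L_X(t)=-\log\P(X>t)$ grows. Except in Section \ref{sec:signed}, we assume that
\begin{align}\label{eq:standing}
\P(0\le A<1,\,B\ge0)=1,\qquad \E[\log^+B]<\infty,\qquad \esssup\frac{B}{1-A}=\infty.
\end{align}
Let $(A_n,B_n)_{n\ge1}$ be independent copies of $(A,B)$. Under the first two conditions the solution is unique in law and
\begin{align}\label{eq:series}
X\stackrel{d}{=}\sum_{n\ge1}A_1\cdots A_{n-1}B_n,
\end{align}
see \cite{BDM16,Ver79}. The third condition only excludes bounded $X$. Throughout, $X_0=0$ and $X_n=A_nX_{n-1}+B_n$, so that $X_n$ has the law of the $n$th partial sum of \eqref{eq:series}.

Our starting point is a theorem of Le Bihan and Ko\l{}odziejek \cite[Theorem 6.1]{LBK}. Let $f$ be regularly varying with index $\rho>0$, and suppose that the \emph{local dependence measure} (LDM)
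\begin{align}\label{eq:LDM}
g(y)=\lim_{t\to\infty}\frac{-\log\P(Aty+B>t)}{f(t)}
\end{align}
exists for all $y\ge0$. It is called \emph{admissible} if $g(0)=0$ or if $\inf_{y>0}\{\lambda y^\rho+g(y)\}>\lambda$ for some $\lambda>0$. For admissible $g$ they proved that
\begin{align}\label{eq:LBK}
\lim_{t\to\infty}\frac{L_X(t)}{f(t)}=\lambda^\ast:=\inf_{y\in(0,1)}\frac{g(y)}{1-y^\rho}.
\end{align}
Admissibility is a serious restriction. If $\esssup A=1$, then $g$ vanishes on $(1,\infty)$, so it is admissible only in the degenerate case $g(0)=0$. Nor can the restriction simply be dropped: in Example \ref{ex:counter} the LDM does not determine the tail.

We replace the LDM by an object that always exists. Put
\[
c(x,t)=-\log\P(Ax+B>t),\qquad V(t)=\inf_{0=x_0<\dots<x_n=t}\ \sum_{k=1}^n c(x_{k-1},x_k),
\]
where the infimum is also over $n$. Our first main result (Theorem \ref{thm:main}) states that
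\begin{align}\label{eq:main}
-\log\P(X>t)\sim V(t),\qquad t\to\infty,
\end{align}
whenever $\E[(\log^+B)^p]<\infty$ for all $p$. Nothing else is assumed. If $\E[\log A]>-\infty$, this condition is also necessary, and we compute the exact loss when it fails.

Our second main result (Theorem \ref{thm:RV}) solves the variational problem in the regularly varying case. For $f$ as above and $\lambda\in(0,\infty]$,
\[
\frac{L_X(t)}{f(t)}\to\lambda\quad\mbox{if and only if}\quad \frac1{f(t)}\inf_{y\in[0,1)}\frac{-\log\P(Aty+B>t)}{1-y^\rho}\to\lambda.
\]
Thus \eqref{eq:LBK} holds in general, and has a converse, once the infimum is taken before the limit. For $\rho>1$ the infimum may be replaced by
\begin{align}\label{eq:hq}
h_q(t)=\inf_{s\ge1}\left\{-s\log\P\left(A^q\ge1-\frac1s,\ B>\frac ts\right)\right\}
\end{align}
with $q=\rho/(\rho-1)$. In particular, $L_X$ is regularly varying with index $\rho>1$ if and only if $h_q$ is, and then $L_X\sim h_q$.

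Without regular variation, the asymptotics remain in the variational form \eqref{eq:main}. We show, however, that whenever all logarithmic moments are finite,
\begin{align}\label{eq:twosided}
(1-o(1))\,h_1(t/2)\le L_X(t)\le h_1(2t),
\end{align}
and that the factors $1/2$ and $2$ are optimal. We also determine the almost sure growth of the passage times of $(X_n)_n$, and we extend \eqref{eq:main} to coefficients of either sign.

\subsection{Relation to the literature}
Goldie and Gr\"ubel \cite{GG96} proved that $L_X(t)$ is of order $t\log t$ when $B$ is bounded and independent of $A$, and $A$ resembles a uniform variable near $1$. For constant $B$, Hitczenko and Weso\l{}owski \cite{HW09} treated further families of laws, and Hitczenko \cite{Hit10} gave general bounds of the same shape as \eqref{eq:twosided}. Still for constant $B$, Ko\l{}odziejek \cite{BK17} found the asymptotics of $L_X$ when $-t\log\P(A>1-1/t)$ is regularly varying or belongs to the class $\Gamma$. Irregular rapid variation, index one without convexity, and general signed $A$ were left open in \cite[Section 7]{BK17}. They are covered by Theorem \ref{thm:main}, Example \ref{ex:one} and Section \ref{sec:signed}, respectively.

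The function $h_1$ was introduced in \cite{BK18}. There the asymptotics of $L_X$ were found, under regular variation, for independent and for comonotonic pairs, and bounds were given for other pairs. A heuristic argument in \cite[Section 4]{BK18}, in which the power $A^{\rho/(\rho-1)}$ already appears, suggests that $L_X$ is comparable to $h_1$ for a wide class of laws. Inequality \eqref{eq:twosided} confirms this when $h_1(2t)=O(h_1(t))$, and Theorem \ref{thm:RV} gives the exact form.

The LDM was introduced by Burdzy, Ko\l{}odziejek and Tadi\'c \cite{BKT22} for the left tail and adapted to the right tail in \cite{LBK}. The quotient in our criterion is modelled on theirs. In another direction, A.~Iksanov and O.~Iksanov \cite{II26} recently obtained precise asymptotics of $\P(X>t)$ when $A$ has a beta$(\alpha,1)$ law and is independent of a $B$ that is bounded above. Our results concern only the logarithmic scale.

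The easy inequality $L_X\le V$ comes from forcing the chain along a path. This argument goes back to \cite{GG96} and is used in \cite{BK17,BK18,LBK}. The function $V$ is an analogue of the Freidlin--Wentzell quasi-potential \cite{FW}, although there is no small parameter here. For the opposite inequality we use a Foster--Lyapunov drift argument \cite{MT}. The new ingredient is a Lyapunov function built from $V$ itself, so that no regularity of $V$ is needed.

\subsection{Organization of the paper}
Section \ref{sec:RVfacts} recalls what we need about regular variation. Section \ref{sec:cost} gives the basic properties of $c$ and $V$, and Section \ref{sec:onestep} contains two estimates for a single step of the chain. The two main results are proved in Sections \ref{sec:main} and \ref{sec:RV}, and the bounds \eqref{eq:twosided} in Section \ref{sec:bounds}. Section \ref{sec:envelope} treats the upper envelope, Section \ref{sec:signed} signed coefficients, and Section \ref{sec:ex} examples.

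\section{Regular variation}\label{sec:RVfacts}
Let $\mathcal{R}^\rho$ be the class of positive measurable functions $f$ such that $f(rt)/f(t)\to r^\rho$ as $t\to\infty$, for each $r>0$.

\begin{lemma}\label{lem:RV}
Let $f\in\mathcal{R}^\rho$ with $\rho>0$.
\begin{enumerate}
\item[(i)] The convergence $f(rt)/f(t)\to r^\rho$ is locally uniform in $r\in(0,\infty)$.
\item[(ii)] For $C>1$ and $\delta>0$ there is $K$ such that $f(rt)/f(t)\ge C^{-1}\min\{r^{\rho-\delta},r^{\rho+\delta}\}$ whenever $t,rt\ge K$.
\item[(iii)] There is a continuous, strictly increasing $\tilde f\sim f$ on $[0,\infty)$ with $\tilde f(0)=0$ such that
\[
\frac{\tilde f(t)-\tilde f(ty)}{\tilde f(t)(1-y^\rho)}\to1\qquad\mbox{as $t\to\infty$, uniformly in }y\in[0,1).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii) see \cite[Theorems 1.5.2 and 1.5.6]{BGT89}. By \cite[Theorem 1.8.2]{BGT89} there is $\tilde f\sim f$ with $t\tilde f'(t)/\tilde f(t)\to\rho$, and we may modify it on a bounded interval. Given $\eta\in(0,\rho)$, there is $K$ such that $y^{\rho+\eta}\le\tilde f(ty)/\tilde f(t)\le y^{\rho-\eta}$ for $ty\ge K$. Since $(1-y^\sigma)/\sigma$ is nonincreasing in $\sigma>0$, the quotient in (iii) then lies within $\eta/\rho$ of $1$. In the range $ty<K$, both $\tilde f(ty)/\tilde f(t)$ and $y^\rho$ tend to $0$ uniformly.
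\end{proof}

Our statements depend on $f$ only up to asymptotic equivalence, so we always take $f=\tilde f$.

\section{The cost of a path}\label{sec:cost}

\begin{defin}
A \emph{path to} $t>0$ is a sequence $0=x_0<\dots<x_n=t$. Its \emph{steps} are the pairs $(x_{k-1},x_k)$. The \emph{cost} of a step $(x,x')$ is $c(x,x')\in[0,\infty]$, and the cost of a path is the sum of the costs of its steps. Thus $V(t)$ is the infimum of the costs of paths to $t$. We set $U(t)=\sup_{0\le s<t}V(s)$ for $t>0$, and $V(0)=U(0)=0$.
\end{defin}

\begin{lemma}\label{lem:cost}\
\begin{enumerate}
\item[(i)] The function $c(x,t)$ is nonincreasing and left-continuous in $x$, and nondecreasing in $t$. Moreover, $c(x,t)\le c(x+u,t+u)$ for $u\ge0$.
\item[(ii)] The function $t\mapsto c(t,t)$ is finite, nondecreasing and tends to $\infty$. Every step ending at $t$ costs at least $c(t,t)$.
\item[(iii)] The function $V$ is finite and nondecreasing, $U$ is nondecreasing and left-continuous, $U\le V$, and
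\begin{align}\label{eq:triangle}
V(t)\le U(x)+c(x,t),\qquad x,t\ge0.
\end{align}
\item[(iv)] $L_X(t)\le V(t)$ for $t>0$. In particular, $V(t)\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This is immediate from $0\le A\le 1$.

(ii) We have $c(t,t)=-\log\P(B/(1-A)>t)$. Now use \eqref{eq:standing} and (i).

(iii) Given $T$, by (ii) there is $u>0$ with $c(T,T+u)<\infty$. By (i), all steps of length at most $u$ that start in $[0,T]$ have finite cost, so $V(T)<\infty$. Cutting a path at a lower level does not increase its cost, so $V$ is nondecreasing. The properties of $U$ follow. We have $V(t)\le V(x')+c(x',t)$ by appending a step if $x'<t$, and by monotonicity otherwise. This is \eqref{eq:triangle} for $x=0$. For $x>0$, let $x'\uparrow x$.

(iv) By \eqref{eq:affine}, $\P(X>t)\ge\P(X\ge x)e^{-c(x,t)}$. Iterate along a path and use $\P(X\ge0)=1$.
\end{proof}

\section{\texorpdfstring{Tails of $Ax+B$}{Tails of Ax+B}}\label{sec:onestep}
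On the scale given by $U$, an increment of the chain is dominated by a standard exponential variable, and it is rarely positive when $x$ is large.

\begin{lemma}\label{lem:increment}
For $x,z\ge0$,
\[
\P\big(U(Ax+B)>U(x)+z\big)\le\min\{e^{-z},e^{-c(x,x)}\}.
\]
\end{lemma}
\begin{proof}
The event implies $Ax+B>x$, which gives the second bound. The set $\{s\colon V(s)>U(x)+z\}$ is a half-line with some left endpoint $s_0$, and the event equals $\{Ax+B>s_0\}$. For $s>s_0$, \eqref{eq:triangle} gives $\P(Ax+B>s)\le e^{U(x)-V(s)}\le e^{-z}$. Let $s\downarrow s_0$.
\end{proof}

The next lemma passes from quadrants to half-planes. For $q\ge1$, define the nondecreasing function $h_q$ by \eqref{eq:hq} and put $W=1-A^q\in(0,1]$. Then
\begin{align}\label{eq:quadrant}
\P(W\le v,\,B>v\tau)\le e^{-v h_q(\tau)},\qquad v\in(0,1],\ \tau>0.
\end{align}

\begin{lemma}\label{lem:cover}
Let $\alpha,\beta>0$, $\eta\in(0,1]$ and $d=\eta\beta/\alpha$, and let $N$ be a positive integer. Suppose that a real number $z$ satisfies $z\le Nd\,h_q(\alpha)$ and
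\[
z\le v\,h_q\big(\alpha+(1-\eta)\beta/v\big)\qquad\mbox{for all }v\in[\min\{d,1\},1].
\]
Then $\P(B>\alpha W+\beta)\le(2N+1)e^{-z}$.
\end{lemma}
\begin{proof}
The claim is trivial for $z<1$, so let $z\ge1$. Put $J=\lceil1/d\rceil$ and $v_j=\min\{jd,1\}$. If $v_{j-1}<W\le v_j$ and $B>\alpha W+\beta$, then $B>\alpha v_j+(1-\eta)\beta$. By \eqref{eq:quadrant},
\[
\P(B>\alpha W+\beta)\le\sum_{j=1}^J\exp\left\{-v_j\,h_q\big(\alpha+(1-\eta)\beta/v_j\big)\right\}.
\]
Every term is at most $e^{-z}$. For $j<J$, the $j$th term is also at most $e^{-jd\,h_q(\alpha)}\le e^{-jz/N}$. Hence the sum is at most
\[
(N+1)e^{-z}+\sum_{j>N}e^{-jz/N}\le(N+1+N/z)e^{-z}.\qedhere
\]
\end{proof}

\section{\texorpdfstring{Tails of $X\stackrel{d}{=}AX+B$}{Tails of X=AX+B}}\label{sec:main}
Let
\[
p^\ast=\sup\{p\ge1\colon\E[(\log^+B)^p]<\infty\}\in[1,\infty].
\]

\begin{thm}\label{thm:main}
Assume \eqref{eq:standing}. Then $L_X\le V$ and
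\begin{align}\label{eq:liminf}
\liminf_{t\to\infty}\frac{L_X(t)}{V(t)}\ge1-\frac1{p^\ast}.
\end{align}
In particular, $L_X\sim V$ if $p^\ast=\infty$. If $\E[\log A]>-\infty$, then \eqref{eq:liminf} is an equality, so that $L_X\sim V$ if and only if $p^\ast=\infty$.
\end{thm}

We prove the inequality and its sharpness in two lemmas.

\begin{lemma}\label{lem:moment}
If $0<\theta<1-1/p^\ast$, then $\E[e^{\theta U(X)}]<\infty$.
\end{lemma}
\begin{proof}
Choose $p<p^\ast$ with $p(1-\theta)>1$. By Markov's inequality, $\P(1+B>r)=O((\log r)^{-p})$, so
\begin{align}\label{eq:dominate}
\int_1^\infty\P(1+B>r)^{1-\theta}\,\frac{\dd r}{r}<\infty.
\end{align}
Define the nondecreasing functions
\[
\varphi(x)=e^{\theta U(x)},\qquad \Phi(x)=\varphi(x)+\int_1^{\max\{x,1\}}\varphi(v)\,\frac{\dd v}{v}.
\]
We estimate the drift of $\Phi$ as $x\to\infty$. Let $x\ge1$ and $Y=Ax+B$.

The upward part of the increment is
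\[
(\Phi(Y)-\Phi(x))^+=(\varphi(Y)-\varphi(x))^++\int_x^\infty\varphi(v)\1_{\{Y>v\}}\frac{\dd v}{v}.
\]
By Lemma \ref{lem:increment}, Lemma \ref{lem:cost} (ii) and dominated convergence,
\[
\E[(\varphi(Y)-\varphi(x))^+]\le\varphi(x)\int_0^\infty\theta e^{\theta z}\min\{e^{-z},e^{-c(x,x)}\}\,\dd z=o(\varphi(x)).
\]
By \eqref{eq:triangle}, $\varphi(v)\P(Y>v)\le\varphi(x)\P(Y>v)^{1-\theta}$. Substituting $v=xr$, we get
\[
\int_x^\infty\varphi(v)\P(Y>v)\frac{\dd v}{v}\le\varphi(x)\int_1^\infty\P(A+B/x>r)^{1-\theta}\frac{\dd r}{r}=o(\varphi(x)),
\]
by \eqref{eq:dominate} and dominated convergence.

For the downward part, choose $a\in[1/e,1)$ with $\P(A<a)>1/2$. For large $x$ we have $ax\ge1$ and $\P(Y\le ax)\ge1/2$. On the event $\{Y\le ax\}$,
\[
\Phi(x)-\Phi(Y)\ge\varphi(x)-\varphi(ax)+\varphi(ax)\log(1/a)\ge\varphi(x)\log(1/a),
\]
because $\log(1/a)\le1$.

Hence, with $\kappa=\frac14\log(1/a)$, there is $K$ such that $\E[\Phi(Ax+B)]\le\Phi(x)-\kappa\varphi(x)$ for $x\ge K$. For $x\le K$, monotonicity gives $\E[\Phi(Ax+B)]\le\Phi(K)$. So there is $C<\infty$ with
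\[
\E[\Phi(Ax+B)]\le\Phi(x)-\kappa\varphi(x)+C,\qquad x\ge0.
\]
By induction, $\E[\Phi(X_n)]<\infty$ and $\kappa\sum_{k<n}\E[\varphi(X_k)]\le\Phi(0)+nC$. The partial sums of \eqref{eq:series} increase, and $\varphi$ is nondecreasing and left-continuous. Therefore $\E[\varphi(X_k)]\uparrow\E[\varphi(X)]$, and so $\E[\varphi(X)]\le C/\kappa$.
\end{proof}

The loss for $p^\ast<\infty$ arises because a very large $B_k$ may occur at any of about $\log t$ times. This is the mechanism behind the slowly varying tails studied in \cite{Dys16}.

\begin{lemma}\label{lem:sharp}
Suppose that $\E[\log A]>-\infty$, $\theta\in(0,1)$ and $L_X(t)\ge\theta V(t)$ for all large $t$. Then $\theta\le1-1/p^\ast$.
\end{lemma}
\begin{proof}
We may assume that $p^\ast<\infty$. Put $G(u)=\P(B>e^u)$ and $\mu=-\E[\log A]$. Then $uG(u)\to0$ and $p^\ast=\liminf_{u\to\infty}(-\log G(u))/\log u$.

For $1\le k\le1+u/(4\mu)$, the events
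\[
\left\{A_1\cdots A_{k-1}\ge e^{-u},\ B_j\le e^{2u}\mbox{ for }j<k,\ B_k>e^{2u}\right\}
\]
are disjoint, and on each of them the series \eqref{eq:series} exceeds $e^u$. By Markov's inequality, each has probability at least $G(2u)\big(1-(k-1)\mu/u-(k-1)G(2u)\big)$, which is at least $G(2u)/2$ for large $u$. Thus $\P(X>e^u)\ge uG(2u)/(8\mu)$.

Next, fix $K$ with $c(K,K)\ge1$. A path to $e^u$ of cost less than $u$ has fewer than $u$ steps ending above $K$. For large $u$, one of them has length at least $(e^u-K)/u\ge e^{u/2}$. By Lemma \ref{lem:cost} (i), it costs at least $c(0,e^{u/2})=-\log G(u/2)$. Hence $V(e^u)\ge\min\{u,-\log G(u/2)\}$.

Together with the hypothesis, these bounds give, for large $u$,
\[
-\log G(2u)-\log u+\log(8\mu)\ge\theta\min\{u,-\log G(u/2)\}.
\]
Dividing by $\log u$ and taking lower limits, we obtain $p^\ast-1\ge\theta p^\ast$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
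The bound $L_X\le V$ is Lemma \ref{lem:cost} (iv). Since $X>t$ implies $U(X)\ge V(t)$, we have $\P(X>t)\le e^{-\theta V(t)}\E[e^{\theta U(X)}]$. Now \eqref{eq:liminf} follows from Lemma \ref{lem:moment}, and the case of equality from Lemma \ref{lem:sharp}.
\end{proof}

\section{Regularly varying logarithmic tails}\label{sec:RV}
In this section $f\in\mathcal{R}^\rho$ with $\rho>0$. We write $L_B(t)=-\log\P(B>t)$ and define
\[
H_\rho(t)=\inf_{y\in[0,1)}\frac{c(ty,t)}{1-y^\rho},\qquad
Q_\rho=\begin{cases}h_q\ \mbox{ with }q=\rho/(\rho-1),&\mbox{if }\rho>1,\\ L_B,&\mbox{if }\rho<1.\end{cases}
\]
The function $H_\rho$ is nondecreasing, because $c(ty,t)=-\log\P(B>t(1-Ay))$.

\begin{thm}\label{thm:RV}
Assume \eqref{eq:standing} and let $\lambda\in(0,\infty]$. The following are equivalent:
\begin{enumerate}
\item[(a)] $L_X(t)/f(t)\to\lambda$;
\item[(b)] $H_\rho(t)/f(t)\to\lambda$.
\end{enumerate}
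If $\rho\ne1$, they are also equivalent to
\begin{enumerate}
\item[(c)] $Q_\rho(t)/f(t)\to\lambda$.
\end{enumerate}
For $\lambda=0$, each of {\rm(b)} and {\rm(c)} implies {\rm(a)}.
\end{thm}

We first compare $H_\rho$ with $V$, in both directions, and then with $Q_\rho$.

\begin{lemma}\label{lem:abel}
As $t\to\infty$,
\[
\liminf\frac{H_\rho}{f}\le\liminf\frac Vf\le\limsup\frac Vf\le\limsup\frac{H_\rho}{f}.
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:RV} (iii), $H_\rho/f$ has the same lower and upper limits as
\[
\Lambda(t)=\inf_{0\le x<t}\frac{c(x,t)}{f(t)-f(x)}.
\]
If $\Lambda\ge\mu$ on $(K,\infty)$, then summing over the steps of a path that end above $K$ gives $V(t)\ge\mu(f(t)-f(K))$.

Suppose now that $\Lambda<\mu<\infty$ on $(K,\infty)$, with $K$ so large that $c(K,K)\ge1$. Start from $t_0=t>K$. As long as $t_k>K$, choose $t_{k+1}\in[0,t_k)$ with
\[
c(t_{k+1},t_k)\le\mu\big(f(t_k)-f(t_{k+1})\big).
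\]
The left-hand side is at least $1$, so $f$ drops by at least $1/\mu$ each time, and the procedure stops. Reversing the sequence gives $V(t)\le V(K)+\mu f(t)$.
\end{proof}

\begin{lemma}\label{lem:tauber}
If $V/f\to\lambda\in(0,\infty]$, then $H_\rho/f\to\lambda$.
\end{lemma}
\begin{proof}
Let $y\in[0,1)$ and $\delta\in(0,1]$. Divide $[(1-\delta)t,t]$ into $\lceil\delta/(1-y)\rceil$ equal steps. By Lemma \ref{lem:cost} (i), each costs at most $c(ty,t)$, so
\begin{align}\label{eq:repeat}
V(t)-V((1-\delta)t)\le\left\lceil\frac{\delta}{1-y}\right\rceil c(ty,t).
\end{align}
Since $1-y^\rho\le\max\{1,\rho\}(1-y)$, the choice $\delta=1$ gives $V\le2\max\{1,\rho\}H_\rho$. This settles the case $\lambda=\infty$.

Otherwise we may assume that $\lambda=1$. By monotonicity, $V(ty)/f(t)\to y^\rho$ uniformly for $y$ in bounded subsets of $[0,\infty)$. Take $t_n\to\infty$ and $y_n\in[0,1)$ with $y_n\to y\in[0,1]$, and put
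\[
\gamma=\liminf_{n\to\infty}\frac{c(t_ny_n,t_n)}{f(t_n)(1-y_n^\rho)}.
\]
If $y<1$, then $\gamma\ge1$, because $c(t_ny_n,t_n)\ge V(t_n)-V(t_ny_n)$. If $y=1$, then \eqref{eq:repeat} gives $\gamma\ge(1-(1-\delta)^\rho)/(\rho\delta)$, and letting $\delta\downarrow0$ again yields $\gamma\ge1$. By compactness, $\liminf H_\rho/f\ge1$.

For the upper limit, fix $r>1$. Consider a path to $rt$, and let $ty$ be its last point in $[0,t]$. Every later step $(x,x')$ has $t<x'\le rt$, and so costs at least
\[
H_\rho(x')\big(1-(x/x')^\rho\big)\ge H_\rho(t)\,\frac{(x')^\rho-x^\rho}{(rt)^\rho}.
\]
The path therefore costs at least $V(ty)+H_\rho(t)(1-(y/r)^\rho)$. Taking nearly optimal paths, we find
\[
\frac{H_\rho(t)}{f(t)}\le\sup_{y\in[0,1]}\frac{V(rt)-V(ty)}{f(t)(1-(y/r)^\rho)}\longrightarrow r^\rho.
\]
Let $r\downarrow1$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $\rho\ne1$. Then:
\begin{enumerate}
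\item[(i)] $H_\rho\le Q_\rho$.
\item[(ii)] If $\lambda\in(0,\infty)$ and $\liminf Q_\rho/f\ge\lambda$, then $\liminf H_\rho/f\ge\lambda$.
\item[(iii)] If in addition $\limsup Q_\rho/f>\lambda$, then $\limsup H_\rho/f>\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (ii) and (iii) we may assume that $\lambda=1$. In (iii) we fix $\eps>0$ and $s_n\to\infty$ with $Q_\rho(s_n)\ge(1+\eps)f(s_n)$.

\emph{The case $\rho>1$.} Given $s\ge1$, let $y=(1-1/s)^{1/\rho}$. If $A^q\ge1-1/s$ and $B>t/s$, then $Aty+B>t$. As $1-y^\rho=1/s$, this proves (i).

Let $\ell(r)=1+\rho(r-1)$. For $r>1/q$ we have $0<\ell(r)\le r^\rho$, with equality only at $r=1$. Under the hypothesis of (ii), we make the following claim. If $\eta\in(0,1)$, $\mu>0$ and $t_n\to\infty$ satisfy
\begin{align}\label{eq:star}
h_q((1-\eta)rt_n)\ge\mu\,\ell(r)f(t_n)\qquad\mbox{for all }r>1/q
\end{align}
when $n$ is large, then $\liminf_n H_\rho(t_n)/f(t_n)\ge\mu$.

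To see this, write $t=t_n$, fix $y\in[0,1)$ and put $w=1-y^\rho$. Young's inequality gives
\[
Ay\le\frac{A^q}{q}+\frac{y^\rho}{\rho}=1-\frac Wq-\frac w\rho.
\]
So $Aty+B>t$ implies $B>\alpha W+\beta$, where $\alpha=t/q$ and $\beta=tw/\rho$. We apply Lemma \ref{lem:cover} with $z=\mu wf(t)$. For $v\in(0,1]$ and $r=1/q+w/(\rho v)$, we have $\ell(r)=w/v$ and $\alpha+(1-\eta)\beta/v\ge(1-\eta)rt$. Hence \eqref{eq:star} gives the second hypothesis of that lemma. The first hypothesis reads $\mu f(t)\le N\eta(q/\rho)h_q(t/q)$. Since $\liminf h_q/f>0$, it holds for large $t$ with an $N$ that depends on neither $t$ nor $y$. We conclude that
\[
\mu(1-y^\rho)f(t)\le c(ty,t)+\log(2N+1)\le c(ty,t)\left(1+\frac{\log(2N+1)}{c(t,t)}\right).
\]
As $c(t,t)\to\infty$, the claim follows.

Now apply Lemma \ref{lem:RV} (i) for bounded $r$, and Lemma \ref{lem:RV} (ii) with $\rho-\delta>1$ for large $r$. For each $\eta\in(0,1)$ and all large $t$, this gives
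\begin{align}\label{eq:uniform}
h_q((1-\eta)rt)\ge(1-\eta)^{\rho+1}\min\{r^\rho,2\ell(r)\}f(t)\qquad\mbox{for all }r>1/q.
\end{align}
Thus \eqref{eq:star} holds along every sequence with $\mu=(1-\eta)^{\rho+1}$. Letting $\eta\downarrow0$ proves (ii).

For (iii), choose $\delta\in(0,1/2)$ so small that $\kappa_1=(1+\eps)(1-2\delta)^\rho/\ell(1+\delta)>1$, and set $t_n=s_n/(1-2\delta)$. Let $\eta\le\delta$. If $|r-1|\le\delta$, then $(1-\eta)rt_n\ge s_n$, so for large $n$,
\[
h_q((1-\eta)rt_n)\ge(1+\eps)f(s_n)\ge(1-\eta)\kappa_1\ell(r)f(t_n).
\]
If $r>1/q$ and $|r-1|\ge\delta$, then $\min\{r^\rho,2\ell(r)\}\ge\kappa_2\ell(r)$ for some $\kappa_2>1$ depending only on $\delta$ and $\rho$, and we use \eqref{eq:uniform}. Hence \eqref{eq:star} holds with $\mu=(1-\eta)^{\rho+1}\min\{\kappa_1,\kappa_2\}$. This exceeds $1$ for small $\eta$.

\emph{The case $\rho<1$.} For (i), take $y=0$. By Lemma \ref{lem:cost}, $c(ty,t)\ge\max\{L_B(t(1-y)),c(t,t)\}$. For each $\eta\in(0,1)$ and all large $t$, it follows that
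\begin{align}\label{eq:small}
c(ty,t)\ge(1-\eta)(1-y)f(t)\qquad\mbox{for all }y\in[0,1).
\end{align}
Indeed, if $t(1-y)\ge K$ for a suitable constant $K$, we use Lemma \ref{lem:RV} (ii) with $\rho+\delta=1$. Otherwise $(1-y)f(t)\le Kf(t)/t\to0$, while $c(t,t)\to\infty$. Since $1-y\ge1-y^\rho$, (ii) follows.

For (iii), choose $\delta\in(0,1)$ with $(1+\eps)(1-\delta)^\rho>1$ and set $t_n=s_n/(1-\delta)$. For $y\le\delta$ we have $c(t_ny,t_n)\ge L_B(s_n)$. For $y\ge\delta$ we use \eqref{eq:small} and the bound $(1-y)/(1-y^\rho)\ge(1-\delta)/(1-\delta^\rho)>1$, which holds by concavity. Together these give $\liminf_nH_\rho(t_n)/f(t_n)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RV}]
Let $\lambda>0$. Since $L_B\ge L_X$ and $L_B\ge H_\rho$, each of (a) and (b) implies $\liminf L_B/f>0$. Hence $p^\ast=\infty$, and $L_X\sim V$ by Theorem \ref{thm:main}. Now (a) and (b) are equivalent by Lemmas \ref{lem:abel} and \ref{lem:tauber}, while (b) and (c) are equivalent by Lemma \ref{lem:Q}. For $\lambda=0$, use $L_X\le V$, Lemma \ref{lem:abel} and Lemma \ref{lem:Q} (i).
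\end{proof}

\subsection{The local dependence measure}
We now recover \eqref{eq:LBK} under weaker hypotheses.

\begin{corol}\label{cor:LDM}
Suppose that the limit \eqref{eq:LDM} exists for $y\in[0,1]$. If $g(1)>0$, or $\lambda^\ast=0$, or $\rho<1$, then $L_X/f\to\lambda^\ast$. Every admissible LDM satisfies one of the first two conditions.
\end{corol}
\begin{proof}
Clearly $\limsup H_\rho/f\le\lambda^\ast$, which settles the case $\lambda^\ast=0$.

Let $g(1)>0$. Fix $\theta\in(0,1)$ and define $y_i$ by $1-y_i^\rho=\theta^i$. Using the monotonicity of $c$ on the intervals $[y_{i-1},y_i]$, $i\le m$, and on $[y_m,1)$, we get
\[
\liminf\frac{H_\rho}{f}\ge\min\left\{\min_{1\le i\le m}\frac{g(y_i)}{\theta^{i-1}},\ \frac{g(1)}{\theta^m}\right\}\ge\min\left\{\theta\lambda^\ast,\frac{g(1)}{\theta^m}\right\}.
\]
Let $m\to\infty$ and then $\theta\uparrow1$, and apply Theorem \ref{thm:RV}.

If $\rho<1$, then $g(0)\ge g(y)\ge g(0)(1-y)^\rho\ge g(0)(1-y^\rho)$ for $y\in(0,1)$. So $\lambda^\ast=g(0)$, and condition (c) of Theorem \ref{thm:RV} holds.

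Finally, $g(0)=0$ implies $\lambda^\ast=0$, and $\inf_{y>0}\{\lambda y^\rho+g(y)\}>\lambda$ implies $g(1)>0$.
\end{proof}

\section{Two-sided bounds}\label{sec:bounds}
Write $h=h_1$. In \cite{BK18} this function is defined with the strict inequality $A>1-1/s$. The two versions agree when $\P(A=0)=0$, as one sees by approaching each $s>1$ from below.

\begin{thm}\label{thm:h}
Assume \eqref{eq:standing}. Then $(1-o(1))h(t/2)\le V(t)\le h(2t)$. Consequently, \eqref{eq:twosided} holds if $p^\ast=\infty$. If also $h(2t)=O(h(t))$, then $L_X/h$ is eventually bounded away from $0$ and $\infty$.
\end{thm}
\begin{proof}
Given $s\ge1$, put $a=1-1/s$, $n=\lfloor s\rfloor$, $x_0=0$ and $x_k=2t(1-a^k)$ for $1\le k\le n$. Then $x_k=ax_{k-1}+2t/s$, so
\[
c(x_{k-1},x_k)\le-\log\P(A\ge a,\,B>2t/s).
\]
Moreover, $a^n\le(n/(n+1))^n\le1/2$, so $x_n\ge t$. This proves $V(t)\le h(2t)$.

For the lower bound, let $\tau=t/2$ and $u\in(0,\tau]$. Lemma \ref{lem:cover} with $q=\eta=N=1$, $\alpha=\tau$ and $\beta=u$ gives, for large $\tau$,
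\[
\frac u\tau\,h(\tau)\le c(\tau,\tau+u)+\log3\le c(\tau,\tau+u)\left(1+\frac{\log3}{c(\tau,\tau)}\right).
\]
In a path to $t$, a step $(x,x')$ with $x'>\tau$ costs at least $c(\tau,\tau+u)$, where $u=x'-\max\{x,\tau\}$. These numbers $u$ add up to $\tau$. Hence $h(\tau)\le V(t)(1+\log3/c(\tau,\tau))$.

The remaining assertions follow from Theorem \ref{thm:main}.
\end{proof}

\section{\texorpdfstring{Upper envelope for $(X_n)_n$}{Upper envelope}}\label{sec:envelope}
Let $T_t=\min\{n\colon X_n>t\}$. The next theorem extends \cite[Theorem 7.1]{LBK}, where the upper limit in \eqref{eq:envelope} was found for an admissible LDM.

\begin{thm}\label{thm:envelope}
Assume \eqref{eq:standing} and $p^\ast=\infty$. Then, almost surely, $\log T_t\sim V(t)$ as $t\to\infty$. If $L_X/f\to\lambda\in(0,\infty)$ with $f\in\mathcal{R}^\rho$ and $\rho>0$, then, almost surely,
\begin{align}\label{eq:envelope}
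\lim_{n\to\infty}\frac{\max_{k\le n}X_k}{f^{-1}(\log n)}=\limsup_{n\to\infty}\frac{X_n}{f^{-1}(\log n)}=\lambda^{-1/\rho}.
\end{align}
\end{thm}
\begin{proof}
Fix $K$ with $c(K,K)\ge1$, and fix a path to $K$ with $m_0$ steps and finite cost $C_0$. Let $j$ be an integer, and let $t>K$ satisfy $V(t)\le j$. A path to $t$ of cost at most $j+1$ has at most $j+1$ steps ending above $K$. Replace its part below $K$ by the fixed path. We obtain a path $(x_k)_{k\le m}$ to $t$ with $m\le m_j:=m_0+j+1$ and with cost at most $j+1+C_0$.

If $A_{n+k}x_{k-1}+B_{n+k}>x_k$ for $k=1,\dots,m$, then $X_{n+m}>t$. Considering disjoint blocks of length $m_j$, we get, for $\eps>0$,
\[
\P\big(T_t>e^{(1+\eps)j}\big)\le\exp\left(-e^{-j-1-C_0}\big\lfloor e^{(1+\eps)j}/m_j\big\rfloor\right).
\]
These events increase with $t$, so the same bound holds for their union over all $t>K$ with $V(t)\le j$. The bound is summable in $j$. By the Borel--Cantelli lemma, almost surely $\log T_t\le(1+\eps)\lceil V(t)\rceil$ for all large $t$.

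Conversely, let $\theta\in(0,1)$. By Lemma \ref{lem:moment},
\[
\P\big(U(X_n)>\theta^{-2}\log n\big)\le n^{-1/\theta}\,\E[e^{\theta U(X)}],
\]
which is summable. So, almost surely, $U(X_n)\le\theta^{-2}\log n$ for large $n$. Since $T_t\to\infty$, we get $V(t)\le U(X_{T_t})\le\theta^{-2}\log T_t$ for large $t$. This proves the first assertion.

In the regularly varying case, $\log T_t\sim\lambda f(t)$. For $t=(1\pm\eps)\lambda^{-1/\rho}f^{-1}(\log n)$ this gives $\log T_t\sim(1\pm\eps)^\rho\log n$. As $\max_{k\le n}X_k>t$ if and only if $T_t\le n$, the limit in \eqref{eq:envelope} follows. The upper limit is the same, because $X_n=\max_{k\le n}X_k$ infinitely often.
\end{proof}

\section{Signed coefficients}\label{sec:signed}
We now drop \eqref{eq:standing} and assume only that $|A|\le1$ a.s., $\P(|A|<1)>0$ and $\E[\log^+|B|]<\infty$. The representation \eqref{eq:series} remains valid. Two cases reduce directly to simpler ones.

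\begin{remark}
Atoms of $A$ at $\pm1$ can be removed by Vervaat's stopping device \cite[Lemma 1.2]{Ver79}. With $N=\min\{n\colon|A_n|<1\}$, the variable $X$ also solves \eqref{eq:affine} for the pair
\[
A'=A_1\cdots A_N,\qquad B'=\sum_{n\le N}A_1\cdots A_{n-1}B_n,
\]
and $|A'|<1$. Since $N$ is a geometrically distributed stopping time, $|B'|$ has all moments, or all logarithmic moments, if $|B|$ does. Our results may then be applied to $(A',B')$.
\end{remark}

\begin{remark}
Let $B$ be real, and suppose that $(A,B^+)$ satisfies \eqref{eq:standing} with $p^\ast=\infty$. Then still $L_X\sim V$. Indeed, replacing $B$ by $B^+$ increases $X$ and does not change $c(x,t)$ for $0\le x<t$, so $L_X\ge(1-o(1))V$. The proof of Lemma \ref{lem:cost} (iv) gives $L_X\le V-\log\P(X\ge0)$. Finally, $\P(X\ge0)>0$, because $\P(X\ge x+u)\ge\P(X\ge x)\P(B>u)$ for $x\le0<u$.
\end{remark}

It remains to allow negative $A$. Paths may then change sign. For $x\in\R$ and $t\ne0$, let
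\[
\tilde c(x,t)=-\log\P\left(\frac{Ax}{t}\ge0,\ \frac{Ax+B}{t}>1\right).
\]
Let $\tilde V(t)$ be the infimum of $\sum_{k=1}^n\tilde c(x_{k-1},x_k)$ over all $n$ and all nonzero reals $x_1,\dots,x_n$ with $x_n=t$, where $x_0=0$.

\begin{thm}\label{thm:signed}
Suppose that $|A|<1$ a.s., $\P(A<0)>0$, $\E[|B|^p]<\infty$ for all $p>0$, and $X$ is unbounded. Then, as $t\to\infty$,
\[
-\log\P(X>t)\sim\tilde V(t)\qquad\mbox{and}\qquad-\log\P(X<-t)\sim\tilde V(-t).
\]
\end{thm}
\begin{proof}
Since $\P(A<0)>0$, $X$ is unbounded on both sides. Put $\pi(t)=\P(X/t>1)$ and $\gamma=\min\{\P(X>0),\P(X<0)\}>0$. By \eqref{eq:affine}, $\pi(t)\ge\pi(x)e^{-\tilde c(x,t)}$ for $x\ne0$, and $\pi(t)\ge\gamma e^{-\tilde c(0,t)}$. Hence $-\log\pi\le\tilde V-\log\gamma$. In particular, $\tilde V(t)\to\infty$ as $|t|\to\infty$.

On each half-line, $\tilde V$ is nondecreasing in $|t|$. Put $\tilde U(x)=\sup_{0<v<1}\tilde V(vx)$ for $x\neq0$, and $\tilde U(0)=0$. As in \eqref{eq:triangle}, $\tilde V(t)\le\tilde U(x)+\tilde c(x,t)$. If $(Ax+B)/t>1$, then $Ax/t\ge0$ or $B/t>1$. So, whenever $\tilde U(x)<\infty$,
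\[
\P\big((Ax+B)/t>1\big)\le e^{-\tilde c(x,t)}+e^{-\tilde c(0,t)}\le2e^{\tilde U(x)-\tilde V(t)}.
\]
The proof of Lemma \ref{lem:increment}, applied on both half-lines, now gives
\begin{align}\label{eq:signedinc}
\P\big(\tilde U(Ax+B)>\tilde U(x)+z\big)\le4e^{-z},\qquad z\ge0.
\end{align}
In particular, $\tilde U(X_n)<\infty$ a.s. Since $X_n$ converges in law to $X$, which is unbounded on both sides, $\tilde U$ is finite everywhere. By monotonicity it is locally bounded.

Fix $0<\theta<\theta'<1$ and $p=\theta'/(\theta'-\theta)$. For $r>0$, let $\Phi(x)=e^{\theta\tilde U(x)}(1+|x|)^r$. By H\"older's inequality and \eqref{eq:signedinc},
\[
\E[\Phi(Ax+B)]\le C\,\Phi(x)\left\|\left(\frac{1+|Ax+B|}{1+|x|}\right)^{r}\right\|_p,
\]
where $C$ depends on neither $x$ nor $r$. The fraction is at most $1+|B|$. So the norm is bounded in $x$, and it tends to $\||A|^r\|_p$ as $|x|\to\infty$. Choose $r$ with $C\||A|^r\|_p<1/2$. Then there is $C'<\infty$ with $\E[\Phi(Ax+B)]\le\Phi(x)/2+C'$ for all $x$, and hence $\sup_n\E[\Phi(X_n)]<\infty$. Therefore
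\[
\pi(t)\le\liminf_{n\to\infty}\P(X_n/t>1)\le e^{-\theta\tilde V(t)}\sup_n\E[\Phi(X_n)].
\]
As $\theta<1$ was arbitrary, the proof is complete.
\end{proof}

\section{Examples}\label{sec:ex}
In the first two examples, $\rho>1$, $q=\rho/(\rho-1)$ and $f(t)=t^\rho$.

\begin{example}[The LDM does not determine the tail]\label{ex:counter}
Fix $\kappa>0$. With probability $1/2$, let $A=0$ and let $B$ have tail $e^{-t^\rho}$. With probability $1/2$, let $B=1$ and let $1/(1-A)$ have tail $\exp(-\kappa(x-1)^{\rho-1})$, $x\ge1$. Whatever the value of $\kappa$, we have $g(y)=1$ for $y<1$ and $g(y)=0$ for $y\ge1$. So $\lambda^\ast=1$.

For $t\ge1$, the expression minimized in \eqref{eq:hq} equals $t^\rho+\log2$ at $s=1$, and it is infinite for $1<s\le t$. For $s>t$ it does not depend on $t$, and it is equivalent to $\kappa q^{\rho-1}s^\rho$ as $s\to\infty$. By Theorem \ref{thm:RV},
\[
L_X(t)\sim\min\{1,\kappa q^{\rho-1}\}\,t^\rho.
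\]
Thus \eqref{eq:LBK} fails for small $\kappa$. The cheapest paths then consist of steps of bounded length, which the LDM does not detect.
\end{example}

\begin{example}[The family of {\cite[Section 8]{LBK}}]
Let $\alpha$ be continuous and nondecreasing on $[0,1)$, with $\alpha(0)=1$ and $\alpha(1^-)=\infty$. Let $\P(A=0,B=1)=1-e^{-1}$ and
\[
\P(A>a,\,B>b)=\exp(-\alpha(a)b^\rho),\qquad a\in[0,1),\ b\ge1.
\]
Here $\esssup A=1$ and $g(0)=1$. The LDM is therefore not admissible, and \cite[Theorem 6.1]{LBK} does not apply as stated. Nevertheless, the formula given in \cite{LBK} is correct. For $t\ge1$,
\[
\frac{h_q(t)}{t^\rho}=\inf_{s\ge1}\left\{\alpha\big((1-1/s)^{1/q}\big)\,s^{1-\rho}\max\{1,s/t\}^\rho\right\}.
\]
Letting $t\to\infty$ and applying Theorem \ref{thm:RV}, we obtain
\[
\lim_{t\to\infty}\frac{L_X(t)}{t^\rho}=\inf_{a\in[0,1)}\alpha(a)(1-a^q)^{\rho-1}.
\]
\end{example}

\begin{example}[Index one]\label{ex:one}
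Let $B=1$, and suppose that $m(x)=-\log\P(A>1-1/x)$ is slowly varying. For $t>1$, we have $c(t-u,t)=m((t-u)/(1-u))\ge m(t)$ if $0<u<1$, and $c(t-u,t)=\infty$ if $1\le u\le t$. Hence
\[
H_1(t)=t\inf_{0<u<1}\frac{c(t-u,t)}{u}\sim t\,m(t),
\]
and $L_X(t)\sim t\,m(t)$. In \cite[Theorem 4.1]{BK17} this was proved under the extra assumption that $t\,m(t)$ is ultimately strictly convex.
\end{example}

\begin{example}[The factors in \eqref{eq:twosided} are optimal]
Put $b_j=j!$ and $k_j=(2j)!$ for $j\ge2$. Both laws below have $p^\ast=\infty$, so that $L_X\sim V$.

First let $A=1/2$, let $B=b_j$ with probability $e^{-k_j}$, and let $B=0$ otherwise. Letting $s\downarrow r$ in \eqref{eq:hq} gives $h(rb_j)\le rk_j$ for $r\in(1,2)$. On the other hand, a step ending above $2b_{j-1}$ requires $B\ge b_j$, so it costs at least $(1-o(1))k_j$. For fixed $r'>1$ and large $j$, a path to $r'b_j$ contains either two such steps or one that requires $B\ge b_{j+1}$. Hence $V(r'b_j)\ge(2-o(1))k_j$. It follows that $\limsup L_X(t)/h(Ct)>1$ for every $C<2$.

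Next let $(A,B)$ equal $(0,b_j)$ with probability $e^{-(2j-1)!}$, equal $(1-1/j,b_j)$ with probability $e^{-k_j}$, and equal $(0,0)$ otherwise. One step of each of the first two kinds gives $V(rb_j)\le(1+o(1))k_j$ for $r<2$. Now consider \eqref{eq:hq} with $q=1$ and $t=r'b_j$, where $r'>1$. If $s\le r'$, the event forces $B\ge b_{j+1}$. If $s>r'$, it forces $(A,B)=(1-1/i,b_i)$ with $ib_i>b_j$, and so $i\ge j$. Hence $h(r'b_j)\ge(r'-o(1))k_j$. It follows that $\liminf L_X(t)/h(Ct)<1$ for every $C>1/2$.
\end{example}

\end{document}
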